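\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=3cm,right=3cm,top=3.5cm,bottom=3.5cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vr}{\varrho}
\newcommand{\ovr}{\overline{\varrho}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vV}{\mathbf{V}}
\newcommand{\vU}{\mathbf{U}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\dom}{\,\mathrm{d}\omega}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\iT}{\int_0^\tau\!\!\int}
\DeclareMathOperator*{\esssup}{ess\,sup}

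\title{The anelastic limit in a long range potential\\ via mean decay of acoustic waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Donatelli and Feireisl on the low Mach, low Froude and high Reynolds number limit of a compressible fluid in a long range gravitational field, for ill-prepared data. The acoustic waves are shown to decay in the supremum norm on time average, by comparing them with free waves on long time intervals. Neither the limiting absorption principle, nor Strichartz estimates for variable coefficients, nor pressure estimates are needed. The proof covers every adiabatic exponent $\gamma>1$ and every rate of vanishing viscosity.
\end{abstract}

\section{Introduction}
\label{i}

Convection inside a star is much slower than sound, while gravity is strong enough to stratify the density. Such flows are usually described by models from which sound has been removed, see Almgren et al.\ \cite{ABRZ}. Donatelli and Feireisl \cite{DF} derived a model of this kind from the \emph{primitive system}
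\begin{align}
\partial_t \vr + \Div(\vr\vu) &= 0, \label{i1}\\
\partial_t(\vr\vu) + \Div(\vr\vu\otimes\vu) + \frac{1}{\ep^2}\nabla(\vr\Theta)^\gamma &= \ep^\alpha\Div\St(\nabla\vu) + \frac{1}{\ep^2}\vr\nabla F, \label{i2}\\
\partial_t(\vr\Theta) + \Div(\vr\Theta\vu) &= 0 \label{i3}
\end{align}
in $(0,T)\times\R^3$. Here $\vr$ is the density, $\vu$ the velocity, $\Theta$ the potential temperature, and
\[
\St(\nabla\vu) = \nabla\vu + \nabla^t\vu - \tfrac23\Div\vu\,\mathbb{I} + \lambda\Div\vu\,\mathbb{I},\qquad \lambda\ge0 .
\]
At spatial infinity, $(\vr,\vu,\Theta)$ approaches $(\ovr,0,1)$ with $\ovr>0$. The potential is allowed to decay as slowly as the Newtonian one:
\begin{equation}\label{i4}
F\in C^\infty(\R^3),\qquad F\ge0,\qquad |x|F+|x|^2|\nabla F|+|x|^3|\nabla^2F|\le c .
\end{equation}
It determines the static density $\vr_0$ through
\begin{equation}\label{i5}
\nabla\vr_0^\gamma=\vr_0\nabla F,\qquad \vr_0\to\ovr\ \text{ as }|x|\to\infty .
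\end{equation}

The \emph{target system} for $\ep\to0$ is
\begin{equation}\label{i6}
\Div(\vr_0\vV)=0,\qquad
\partial_t\vV+\vV\cdot\nabla\vV+\nabla\Pi=-\TT\nabla F,\qquad
\partial_t\TT+\vV\cdot\nabla\TT=0 .
\end{equation}
If $\TT>0$, the last equation is equivalent to $\partial_t\mathcal R+\Div(\mathcal R\vV)=0$ for $\mathcal R=\vr_0/\TT$, the unknown in which the result of \cite{DF} is stated. The data are \emph{ill prepared}:
\begin{equation}\label{i7}
\begin{aligned}
\vr(0)&=\vr_0+\ep\vr^{(1)}_{0,\ep}, & \|\vr^{(1)}_{0,\ep}\|_{L^1\cap L^\infty}&\le c, & \vr^{(1)}_{0,\ep}&\to\vr^{(1)}_0\ \text{ in }L^1,\\
\vu(0)&=\vu_{0,\ep}, & \|\vu_{0,\ep}\|_{L^2\cap L^\infty}&\le c, & \vu_{0,\ep}&\to\mathbf v_0\ \text{ in }L^2,\\
\Theta(0)&=1+\ep^2\Theta^{(2)}_{0,\ep}, & \|\Theta^{(2)}_{0,\ep}\|_{L^1\cap L^\infty}&\le c, & \Theta^{(2)}_{0,\ep}&\to\Theta^{(2)}_0\ \text{ in }L^1 .
\end{aligned}
\end{equation}
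They launch acoustic waves whose energy does not vanish with $\ep$.

The established way to treat these waves in an inviscid limit is to include them in a relative energy, see Masmoudi \cite{Mas} and, for stratified fluids with compactly supported $F$, Feireisl, Jin and Novotn\'y \cite{FJN}. We use this method too. The relative energy for (\ref{i1})--(\ref{i3}) goes back to Feireisl, Klein, Novotn\'y and Zatorska \cite{FKNZ}. They also treat ill-prepared data at fixed viscosity, where the local decay supplied by the RAGE theorem suffices. Local decay was derived from the absence of eigenvalues already by M\'etivier and Schochet \cite{MS}.

When the viscosity vanishes, the method calls for decay in the whole space. In \cite{DF} this comes from global Strichartz estimates for the acoustic operator. Their proof combines the limiting absorption principle and the absence of eigenvalues \cite{DP1,DP2}, Kato's smoothing theory, the estimates of Metcalfe and Tataru \cite{MT} for variable coefficients, and the gluing argument of Smith and Sogge \cite{SS}. The recent work of Chaudhuri, Fanelli, Li and Zatorska \cite{CFLZ} on degenerate viscosities relies on the same estimates. A second ingredient of \cite{DF} is a local higher integrability estimate for the pressure, proved for $\gamma>3/2$ and $0<\alpha<4/3$.

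We dispense with both ingredients, for the following reasons.
\begin{itemize}
\item The limit requires no rate of decay. It is enough that the supremum norm of an acoustic wave tends to zero \emph{on time average}.
\item An acoustic wave solves the constant coefficient wave equation with a source term. By the RAGE theorem, this source tends to zero on time average. On most time intervals of a large fixed length the wave is therefore almost free, and it disperses. The only spectral information needed is the absence of eigenvalues, which we prove directly.
\item The quadratic remainder of the pressure is a constant multiple of the relative internal energy. It can be left to Gronwall's lemma, as is customary in proofs of weak--strong uniqueness \cite{FJN0}.
\end{itemize}
The second observation, Proposition \ref{PA}, is the main point of the paper; we have not found it in the literature. Apart from the spectral theorem, Sobolev embeddings and $L^p$ regularity for the Laplacian, the only result we quote is the classical Strichartz inequality (\ref{Str}) for the constant coefficient wave equation.

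Section \ref{m} contains the definitions and the theorem. Uniform bounds and a relative energy inequality without acoustic terms are derived in Section \ref{r}. Section \ref{A} deals with the linear acoustic equation, and Section \ref{C} puts the two parts together.

\section{Preliminaries, main result}
\label{m}

Function spaces and integrals are over $\R^3$ unless another domain is shown. We write
\[
p(Z)=Z^\gamma,\qquad H(Z)=\frac{Z^\gamma}{\gamma-1},\qquad H(Z|r)=H(Z)-H'(r)(Z-r)-H(r)\ge0 .
\]
Equation (\ref{i5}) says that $H'(\vr_0)=H'(\ovr)+F$. Hence $\vr_0$ is smooth and bounded, $\vr_0\ge\ovr$, and $|\nabla^j(\vr_0-\ovr)|\le c(1+|x|)^{-1-j}$ for $j=0,1,2$. We set
\[
b=H''(\vr_0)=\frac{p'(\vr_0)}{\vr_0},\qquad\text{so that}\qquad \nabla F=b\nabla\vr_0 .
\]

\subsection{Dissipative solutions of the primitive system}

A \emph{dissipative solution} is a triple $[\vr,\vu,\Theta]$ with $\vr\ge0$, $\Theta\in L^\infty((0,T)\times\R^3)$,
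\begin{equation}\label{m1}
\vr-\vr_0,\ \vr(\Theta-1)\in C_{\rm weak}([0,T];L^2+L^\gamma),\quad
\vr\vu\in C_{\rm weak}([0,T];L^2+L^{\frac{2\gamma}{\gamma+1}}),
\end{equation}
that has the following properties. For all $\tau\in[0,T]$, all $G\in C(\R)$, and all test functions $\varphi$, $\vU$ of class $C^1_c([0,T]\times\R^3)$,
\begin{align}
\Big[\int\vr G(\Theta)\varphi\Big]_0^\tau&=\iT\vr G(\Theta)\,(\partial_t\varphi+\vu\cdot\nabla\varphi),\label{m2}\\
\Big[\int\vr\vu\cdot\vU\Big]_0^\tau&=\iT\Big(\vr\vu\cdot(\partial_t\vU+\vu\cdot\nabla\vU)-\ep^\alpha\St:\nabla\vU\Big)\nonumber\\
&\qquad+\frac1{\ep^2}\iT\Big(p(\vr\Theta)\Div\vU+\vr\nabla F\cdot\vU\Big),\label{m3}
\end{align}
where $\St=\St(\nabla\vu)$. For a.a.\ $\tau\in(0,T)$,
\begin{equation}\label{m4}
\Big[\int\Big(\frac12\vr|\vu|^2+\frac{H(\vr\Theta)-H'(\vr_0)(\vr-\vr_0)-H(\vr_0)}{\ep^2}\Big)\Big]_0^\tau+\ep^\alpha\iT\St:\nabla\vu\le0 .
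\end{equation}
The choice $G=1$ in (\ref{m2}) is the equation of continuity. As in \cite{DF}, we put $\Theta=1$ where $\vr=0$. The definition in \cite{DF} also includes a renormalized equation for $\vr\Theta$, which we do not need.

\subsection{Strong solutions of the target problem}

By a \emph{strong solution} of (\ref{i6}) we mean a solution with
\begin{equation}\label{m5}
\vV,\ \Pi,\ \TT\in C([0,T];W^{3,2}).
\end{equation}
This contains the classes $W^{m,2}$, $m>3$, of \cite{DF}. Put $X=L^2\cap L^\infty$. By the equations and Sobolev's embedding, $\vV$ and $\TT$ are of class $C^1$. They and their first derivatives in $t$ and $x$ are bounded in $X$ uniformly on $[0,T]$.

\subsection{Main result}

Let $D^{1,2}$ be the completion of $C_c^\infty(\R^3)$ in the norm $\|\nabla\cdot\|_{L^2}$. The limit of the initial velocities splits uniquely as
\[
\mathbf v_0=\mathbf H_{\vr_0}[\mathbf v_0]+\nabla\Phi_0,\qquad \Div\big(\vr_0\mathbf H_{\vr_0}[\mathbf v_0]\big)=0,\qquad\Phi_0\in D^{1,2}.
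\]

\begin{Theorem}\label{T}
Let $\gamma>1$, $\alpha>0$, and let $F$, $\vr_0$ satisfy (\ref{i4}), (\ref{i5}). Let $[\vr_\ep,\vu_\ep,\Theta_\ep]$ be dissipative solutions with initial data (\ref{i7}). Suppose that (\ref{i6}) has a strong solution on $[0,T]$ with
\[
\vV(0)=\mathbf H_{\vr_0}[\mathbf v_0],\qquad\TT(0)=\Theta^{(2)}_0 .
\]
Then, as $\ep\to0$,
\begin{align}
\sup_{t\in[0,T]}\|\vr_\ep(t)-\vr_0\|_{L^2+L^\gamma}&\to0,\label{m6}\\
\sup_{t\in[0,T]}\Big\|\frac{\Theta_\ep(t)-1}{\ep^2}-\TT(t)\Big\|_{L^2}&\to0,\label{m7}\\
\int_0^T\Big\|\sqrt{\frac{\vr_\ep}{\vr_0}}\,\vu_\ep-\vV\Big\|^2_{L^2(K)}\dt&\to0\quad\text{for every compact }K\subset\R^3.\label{m8}
\end{align}
\end{Theorem}

\begin{Remark}
This is \cite[Theorem 2.1]{DF} without the assumptions $\gamma>3/2$, $\alpha<4/3$, $\Theta_0^{(2)}>0$, and without the lower bound $F\ge c/|x|$ at infinity. Three formulas in the arXiv version of \cite{DF} conflict with the initial conditions (\ref{i7}), and we have corrected them.
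\begin{itemize}
\item The limit (\ref{m7}) is printed with $\Theta_\ep$ in place of $(\Theta_\ep-1)/\ep^2$. But $\Theta_\ep(0)-\TT(0)\notin L^2$.
\item The Sobolev regularity is printed for $\mathcal R$ in place of $\TT=\vr_0/\mathcal R$. But $\mathcal R(0)=\vr_0/\Theta^{(2)}_0$ is bounded away from zero, so it is not in $L^2$. The convergence proof in \cite{DF} is also written in terms of $\TT$.
\item The class (\ref{m1}) is printed with $\vr-\ovr$ in place of $\vr-\vr_0$. The two agree for $\gamma>3$. For $\gamma\le3$ and $F\sim1/|x|$, one has $\vr(0)-\ovr\notin L^2+L^\gamma$.
\end{itemize}
\end{Remark}

\section{Uniform bounds, relative energy}
\label{r}

We take $\ep$ small, drop it from the notation, and put
\[
Z=\vr\Theta,\qquad \theta=\frac{\Theta-1}{\ep^2},\qquad\sigma=\frac{Z-\vr_0}{\ep},\qquad P=\frac{H(Z|\vr_0)}{\ep^2}.
\]
Thus $Z=\vr+\ep^2\vr\theta$, and the energy density in (\ref{m4}) is
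\begin{equation}\label{r0}
\tfrac12\vr|\vu|^2+P+H'(\vr_0)\vr\theta .
\end{equation}
The symbol $o(1)$ denotes a quantity that tends to zero with $\ep$, uniformly for a.a.\ $\tau\in(0,T)$.

\subsection{Energy estimates}

\begin{Lemma}\label{L1}
The convergence (\ref{m6}) holds. Moreover, with $c$ independent of $\ep$,
\begin{gather}
\sup_{t}\Big(\|\theta\|_{L^\infty}+\int\vr|\theta|\Big)+\esssup_{t}\int\big(\vr|\vu|^2+P\big)+\ep^\alpha\int_0^T\!\!\int|\St|^2\le c,\label{r1}\\
\int\Big(|\sigma|+\frac{|\vr-\vr_0|}{\ep}+\vr|\vu|\Big)|g|\le c\|g\|_X,\qquad\int\vr g^2\le c\|g\|_X^2\label{r2}
\end{gather}
for all $g\in X$, at $t=0$ and for a.a.\ $t\in(0,T)$.
\end{Lemma}

\begin{proof}
Let $G\ge0$, and use $\varphi_R=\exp(-\sqrt{1+|x|^2}/R)$ in (\ref{m2}); the exponential decay permits this. We have $|\nabla\varphi_R|\le\varphi_R/R$ and
\[
|\vr\vu|\le 2\vr/\ovr+h,\qquad h=1_{\{\vr<\ovr/2\}}+|\vr\vu|1_{\{|\vr\vu|>1\}},
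\]
where $h\in L^\infty(0,T;L^1)$ by (\ref{m1}). Hence $Y=\int\vr G(\Theta)\varphi_R$ satisfies $Y(\tau)\le Y(0)+CR^{-1}\int_0^\tau(Y+1)\dt$, with $C$ independent of $R$. By Gronwall's lemma and $R\to\infty$, the integral $\int\vr G(\Theta)$ never exceeds its initial value. The choices $G(\Theta)=|\theta|$ and $G(\Theta)=(|\theta|-\|\theta(0)\|_{L^\infty})^+$ give the bounds on $\theta$. The rest of (\ref{r1}) follows from (\ref{m4}), (\ref{r0}) and $|\St|^2\le c\,\St:\nabla\vu$.

Let $M=\{|Z-\vr_0|\le1\}$. Then $H(Z|\vr_0)\ge c|Z-\vr_0|^2$ on $M$, and $H(Z|\vr_0)\ge c|Z-\vr_0|^\gamma$ on its complement $M^c$. So $f=Z-\vr_0$ satisfies
\[
\int_Mf^2+\int_{M^c}\big(|f|+|f|^\gamma\big)\le c\ep^2 .
\]
The same is true of $f=\vr-\vr_0=Z-\vr_0-\ep^2\vr\theta$. Indeed, $\vr\theta$ is bounded in $(L^1\cap L^\infty)(M)$, and $\vr|\theta|\le c|Z-\vr_0|$ on $M^c$. This proves (\ref{m6}), where weak continuity takes care of the exceptional times. It also proves the bounds on $\sigma$ and $\vr-\vr_0$ in (\ref{r2}). The bound on $\int\vr g^2$ follows, and the Cauchy--Schwarz inequality gives the one on $\vr\vu$.
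\end{proof}

\subsection{Relative energy inequality}

Subtract the static equation (\ref{i5}) from (\ref{m3}), and insert the exact identities
\[
p(Z)-p(\vr_0)=\ep b\vr_0\sigma+\ep^2(\gamma-1)P,\qquad(\vr-\vr_0)\nabla F=\ep b\sigma\nabla\vr_0-\ep^2\vr\theta\nabla F .
\]
The result is
\begin{equation}\label{r3}
\begin{split}
\Big[\int\vr\vu\cdot\vU\Big]_0^\tau=\iT\Big(&\vr\vu\cdot(\partial_t\vU+\vu\cdot\nabla\vU)+\frac{b\sigma}{\ep}\Div(\vr_0\vU)\\
&+(\gamma-1)P\Div\vU-\vr\theta\nabla F\cdot\vU-\ep^\alpha\St:\nabla\vU\Big).
\end{split}
\end{equation}
Equation (\ref{m2}) with $G(\Theta)=\Theta$ reads
\begin{equation}\label{r4}
\Big[\int\sigma\varphi\Big]_0^\tau=\iT\Big(\sigma\partial_t\varphi+\frac1\ep\vr\vu\cdot\nabla\varphi+\ep\vr\theta\vu\cdot\nabla\varphi\Big).
\end{equation}
Below we use (\ref{m2}), (\ref{r3}) and (\ref{r4}) with $C^1$ test functions that do not have compact support. In each case Lemma \ref{L1} shows that all terms are integrable, and that they remain so if the gradient of the test function is replaced by the function itself. One may therefore insert a cut-off $\chi(x/R)$ and let $R\to\infty$; the terms containing $\nabla\chi$ are $O(1/R)$.

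We first compare the fluid with the target solution alone. Let
\[
e=\tfrac12\vr|\vu-\vV|^2+P+\tfrac12\vr|\theta-\TT|^2,\qquad\kappa=|\nabla\vV|+|\nabla\TT|+|\nabla F| .
\]
Note that $\kappa\in L^\infty(0,T;X)$.

\begin{Proposition}\label{P1}
For a.a.\ $\tau\in(0,T)$,
\begin{equation}\label{r5}
\Big[\int e\Big]_0^\tau\le c\iT\kappa e+o(1).
\end{equation}
\end{Proposition}

\begin{proof}
By (\ref{m4}), (\ref{r0}), and (\ref{m2}) with $G(\Theta)=\theta$ and $\varphi=H'(\vr_0)$,
\[
\Big[\int\big(\tfrac12\vr|\vu|^2+P\big)\Big]_0^\tau\le-\iT\vr\theta\vu\cdot\nabla F .
\]
Add the equation of continuity tested with $\frac12|\vV|^2$, and subtract (\ref{r3}) with $\vU=\vV$. The singular term vanishes because $\Div(\vr_0\vV)=0$. Using (\ref{i6}), we obtain
\begin{equation}\label{r6}
\begin{split}
\Big[\int\big(\tfrac12\vr|\vu-\vV|^2+P\big)\Big]_0^\tau
&\le\iT\vr(\vV-\vu)\cdot\big((\vu-\vV)\cdot\nabla\vV+(\theta-\TT)\nabla F\big)\\
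&\quad-(\gamma-1)\iT P\Div\vV\\
&\quad+\iT\Big(\vr(\vu-\vV)\cdot\nabla\Pi+\ep^\alpha\St:\nabla\vV\Big).
\end{split}
\end{equation}
Next, add (\ref{m2}) for the three pairs $(G(\Theta),\varphi)=(\frac12\theta^2,1)$, $(-\theta,\TT)$, $(1,\frac12\TT^2)$. For every $\tau\in[0,T]$ this gives
\begin{equation}\label{r7}
\Big[\int\tfrac12\vr|\theta-\TT|^2\Big]_0^\tau=-\iT\vr(\theta-\TT)(\vu-\vV)\cdot\nabla\TT .
\end{equation}
All integrands on the right of (\ref{r6}) and (\ref{r7}) are bounded by $c\kappa e$, except those in the last line of (\ref{r6}).

There the viscous term is $O(\ep^{\alpha/2})$ by (\ref{r1}). Also $\int\vr\vV\cdot\nabla\Pi=\int(\vr-\vr_0)\vV\cdot\nabla\Pi=O(\ep)$ by (\ref{r2}). Finally, for $\tilde\Pi\in C_c^\infty([0,T]\times\R^3)$,
\[
\iT\vr\vu\cdot\nabla\tilde\Pi=\Big[\int(\vr-\vr_0)\tilde\Pi\Big]_0^\tau-\iT(\vr-\vr_0)\partial_t\tilde\Pi=O(\ep).
\]
By (\ref{r2}), replacing $\tilde\Pi$ with $\Pi$ changes the left side by at most $c\sup_t\|\Pi-\tilde\Pi\|_{W^{3,2}}$, which can be made arbitrarily small. Hence $\iT\vr\vu\cdot\nabla\Pi=o(1)$.
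\end{proof}

\section{Acoustic waves}
\label{A}

The acoustic operator
\[
\A f=-b\Div(\vr_0\nabla f)
\]
is the non-negative self-adjoint operator on $\mathcal H=L^2(\R^3;b^{-1}\mathrm dx)$ defined by the form $\int\vr_0|\nabla f|^2$ on $W^{1,2}$. In the identity
\[
\Delta f=-\frac{\nabla\vr_0}{\vr_0}\cdot\nabla f-\frac{\A f}{p'(\vr_0)}
\]
the coefficients are bounded and Lipschitz. Thus $D(\A)=W^{2,2}$. If $f\in D(\A^2)$, the right side is in $W^{1,2}$, so $f\in W^{3,2}\subset W^{2,6}$. The right side is then in $W^{1,6}$, so $f\in W^{3,6}$. Therefore
\begin{equation}\label{A1}
\|f\|_{W^{3,2}}+\|f\|_{W^{3,6}}\le c\|(1+\A)^2f\|_{\mathcal H}.
\end{equation}
We work with data in
\[
\D=\bigcup_{n\ge1}\operatorname{Ran}1_{[1/n,n]}(\A).
\]
Since $\ker\A=\{0\}$, this space is dense in $L^2$ and in $D(\sqrt\A)=W^{1,2}$, hence also in $D^{1,2}$. It is invariant under complex conjugation and under all powers of $\A$. For $f\in\D$, the wave $e^{\ii t\sqrt\A}f$ and all its time derivatives are bounded in $W^{3,2}\cap W^{3,6}$, uniformly in $t$. Recall that $W^{3,6}\subset C^2\cap W^{2,\infty}$.

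\subsection{Absence of eigenvalues}

The next lemma is known, cf.\ \cite{DP2}. The proof below is Kato's argument \cite{Kato}, see also \cite[Theorem XIII.58]{RS}. We start the weighted estimate at the origin, in the spirit of \cite[Section 14.7]{Hor}, so that no unique continuation theorem is required.

\begin{Lemma}\label{LK}
The operator $\A$ has no eigenvalues.
\end{Lemma}

\begin{proof}
Suppose that $\A f=\mu f$ with $f\ne0$ real. Then $\mu>0$, and $v=\sqrt{\vr_0}f\in W^{2,2}\cap C^\infty$ solves
\[
\Delta v+(q-W)v=0,\qquad q=\frac{\mu}{p'(\vr_0)},\qquad W=\frac{\Delta\sqrt{\vr_0}}{\sqrt{\vr_0}} .
\]
With $r=|x|$ and $k=\mu/p'(\ovr)>0$, we have
\[
(1+r)|q-k|+(1+r)^2\big(|\nabla q|+|W|\big)\le c .
\]
Put $y(r,\omega)=rv(r\omega)$ for $\omega\in S^2$, and let primes denote $\partial_r$. For an integer $n\ge0$, the function $z=r^ny$ satisfies
\[
r^2z''-2nrz'+n(n+1)z+\Delta_\omega z+r^2(q-W)z=0 .
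\]
Consequently, for any smooth $Q(r,\omega)$, the quantity
\[
E(r)=\int_{S^2}\Big(r^2z'^2-|\nabla_\omega z|^2+\big(n(n+1)+r^2Q\big)z^2\Big)\dom
\]
obeys
\begin{equation}\label{A2}
E'=\int_{S^2}\Big((4n+2)rz'^2+(r^2Q)'z^2+2r^2(Q-q+W)zz'\Big)\dom .
\end{equation}
We use this identity twice.

First take $n=0$ and $Q=q$. Then $E=r^2g$, where
\[
g=\int_{S^2}\big(y'^2-r^{-2}|\nabla_\omega y|^2+qy^2\big)\dom,
\]
and (\ref{A2}) gives
\[
(rg)'=\int_{S^2}\Big(y'^2+r^{-2}|\nabla_\omega y|^2+(q+rq')y^2+2rWyy'\Big)\dom .
\]
This is non-negative for large $r$, since $q+rq'\to k$ and $rW\to0$. On the other hand, $g\in L^1(1,\infty)$ because $v\in W^{1,2}$. Hence $g\le0$ for large $r$.

Now take $Q=kr/(a+r)$, with $a\ge1$ so large that $q-Q\ge1/r$ for large $r$. Then $(r^2Q)'\ge2kr^2/(a+r)$, and $|Q-q+W|\le C/(a+r)$ for some $C$ and all $r>0$. Thus
\[
2r^2|Q-q+W|\,|zz'|\le\frac{kr^2}{a+r}z^2+\frac{C^2}{k}rz'^2 .
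\]
Fix $n\ge1$ with $4n+2\ge C^2/k$. By (\ref{A2}), $E'\ge\frac{kr^2}{a+r}\int_{S^2}z^2\dom$ on $(0,\infty)$. Since $E(0)=0$ and $z\not\equiv0$, it follows that $E>0$ for large $r$.

Expressing this $E$ through $y$, we find for large $r$ that
\[
0<\frac{E}{r^{2n+2}}=g+\int_{S^2}\Big(\frac{n(2n+1)}{r^2}+Q-q\Big)y^2\dom+\frac nr\Big(\int_{S^2}y^2\dom\Big)'
\le\frac nr\Big(\int_{S^2}y^2\dom\Big)' .
\]
So $\int_{S^2}y^2\dom$ is eventually strictly increasing. This is impossible, because its integral over $(0,\infty)$ is $\|v\|_{L^2}^2<\infty$.
\end{proof}

\subsection{Decay on time average}

Let $\Box=\partial_t^2-p'(\ovr)\Delta$. The classical inequality of Strichartz \cite{Str}, see also \cite[Corollary 1.3]{KT}, states that for every interval $I=[t_0,t_1]$ and every $w\in C^2(I;W^{2,2})$,
\begin{equation}\label{Str}
\|w\|_{L^8(I\times\R^3)}\le c\Big(\|\nabla w(t_0)\|_{L^2}+\|\partial_tw(t_0)\|_{L^2}+\int_I\|\Box w\|_{L^2}\dt\Big),
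\end{equation}
with $c$ independent of $I$. We apply it on consecutive time intervals and sum. This device is familiar from high frequency analysis, where the intervals are short, see e.g.\ \cite{BGT}. Here they are long.

\begin{Proposition}\label{PA}
If $f\in\D$ and $w(t)=e^{\ii t\sqrt\A}f$, then
\[
\lim_{N\to\infty}\frac1N\int_0^N\|w(t)\|_{W^{2,\infty}}\dt=0 .
\]
\end{Proposition}

\begin{proof}
Since $\partial_t^2w=-\A w$, we have
\[
\Box w=Bw,\qquad B=\big(p'(\vr_0)-p'(\ovr)\big)\Delta+\nabla F\cdot\nabla .
\]
The coefficients of $B$ are bounded and vanish at infinity, so $B:W^{3,2}\to L^2$ is compact by Rellich's theorem. By (\ref{A1}), $\Box w=\mathcal Ke^{\ii t\sqrt\A}\tilde f$, where $\mathcal K=B(1+\A)^{-2}$ is compact on $\mathcal H$ and $\tilde f=(1+\A)^2f$. It follows that
\begin{equation}\label{A3}
\frac1N\int_0^N\|\Box w\|_{L^2}\dt\to0\qquad\text{as }N\to\infty .
\end{equation}
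This is the RAGE theorem, whose proof we recall. By norm approximation and the triangle inequality, it suffices to treat $\mathcal K$ of rank one. For $h\in\mathcal H$ we have $\langle e^{\ii t\sqrt\A}\tilde f,h\rangle=\int_\R e^{\ii t\xi}\,\mathrm d\nu(\xi)$, and the finite complex measure $\nu$ has no atoms by Lemma \ref{LK}. By Fubini's theorem and dominated convergence, the mean of $|\langle e^{\ii t\sqrt\A}\tilde f,h\rangle|^2$ over $[0,N]$ tends to $(\nu\otimes\bar\nu)(\{\xi=\xi'\})=0$.

Now let $I$ be any interval of length $L$. The energy of $w$ is bounded, so H\"older's inequality and (\ref{Str}) give
\[
\int_I\|w\|_{L^8}\dt\le cL^{7/8}\Big(1+\int_I\|\Box w\|_{L^2}\dt\Big),
\]
with $c$ independent of $I$. For $N\ge L$, cover $[0,N]$ by at most $2N/L$ consecutive intervals of this kind, all contained in $[0,2N]$. Summing, we get
\[
\frac1N\int_0^N\|w\|_{L^8}\dt\le cL^{-1/8}+cL^{7/8}\,\frac1N\int_0^{2N}\|\Box w\|_{L^2}\dt .
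\]
Let first $N\to\infty$, using (\ref{A3}), and then $L\to\infty$. Thus the mean of $\|w\|_{L^8}$ tends to zero.

Finally, on a unit ball the embedding $W^{3,6}\subset W^{2,\infty}$ is compact. Applying Ehrling's lemma on each unit ball, we obtain
\[
\|w\|_{W^{2,\infty}}\le\eta\|w\|_{W^{3,6}}+c(\eta)\|w\|_{L^8}\qquad\text{for every }\eta>0 .
\]
Since $\|w(t)\|_{W^{3,6}}$ is bounded, the claim follows.
\end{proof}

\section{Conclusion, proof of the main result}
\label{C}

Inequality (\ref{r5}) does not yet prove the theorem, because $\int e$ contains the acoustic energy and is not small at $t=0$. We shall subtract from $e$ a density $\ell$ whose integral is almost conserved and which becomes negligible when multiplied by $\kappa$.

\subsection{The acoustic corrector}

Fix $\delta>0$. From now on, $o(1)$, $O(\cdot)$ and $c_\delta$ may depend on $\delta$, while $c$ does not. Choose real $f_1,f_2\in\D$ such that
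\begin{equation}\label{C1}
\|\nabla f_1-\nabla\Phi_0\|_{L^2}+\|f_2-b\vr^{(1)}_0\|_{L^2}\le\delta,
\end{equation}
and set
\[
w(t)=e^{\ii t\sqrt\A}\big(f_1+\ii\A^{-1/2}f_2\big),\qquad\Phi(t)=\operatorname{Re}w(t/\ep),\qquad\psi(t)=\operatorname{Im}\sqrt\A\,w(t/\ep).
\]
Then $\Phi(0)=f_1$, $\psi(0)=f_2$, and
\begin{equation}\label{C2}
\ep\partial_t\Phi+\psi=0,\qquad\ep\partial_t\psi+b\Div(\vr_0\nabla\Phi)=0 .
\end{equation}
The functions $\Phi$ and $\psi$ are bounded in $W^{3,2}\cap W^{3,6}$ uniformly in $t$ and $\ep$. The acoustic energy
\[
E_{\rm ac}=\frac12\int\Big(\vr_0|\nabla\Phi|^2+\frac{\psi^2}{b}\Big)=\frac12\|\sqrt\A\,w\|_{\mathcal H}^2
\]
is constant. Proposition \ref{PA}, applied to $w$ and $\sqrt\A\,w$ with $N=T/\ep$, yields
\begin{equation}\label{C3}
\int_0^Tm_\ep\dt\to0,\qquad\text{where}\quad m_\ep(t)=\|\Phi(t)\|_{W^{2,\infty}}+\|\psi(t)\|_{W^{2,\infty}} .
\end{equation}

For small $\ep$ we may define $r_\ep>0$ by $H'(r_\ep)=H'(\vr_0)+\ep\psi$. By Taylor's formula,
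\begin{equation}\label{C4}
\frac{r_\ep-\vr_0}{\ep}=\frac\psi b+O(\ep\psi^2),\qquad\frac{H(\vr_0|r_\ep)}{\ep^2}=\frac{\psi^2}{2b}+O(\ep|\psi|^3).
\end{equation}
The corrected relative energy density is
\[
d=\tfrac12\vr|\vu-\vV-\nabla\Phi|^2+\frac{H(Z|r_\ep)}{\ep^2}+\tfrac12\vr|\theta-\TT|^2\ge0 .
\]
Since $H(Z|r_\ep)=H(Z|\vr_0)-\ep^2\sigma\psi+H(\vr_0|r_\ep)$, we have $d=e-\ell$ with
\[
\ell=\vr\vu\cdot\nabla\Phi+\sigma\psi-\vr\vV\cdot\nabla\Phi-\tfrac12\vr|\nabla\Phi|^2-\frac{H(\vr_0|r_\ep)}{\ep^2}.
\]

\subsection{Two properties of the correction}

Each term of $\ell$ contains a factor $\nabla\Phi$ or $\psi$. Estimating this factor in $L^\infty$ and using (\ref{r2}), (\ref{C4}), we get $\int|g\ell|\le c_\delta\,m_\ep\|g\|_X$. In view of (\ref{C3}),
\begin{equation}\label{C5}
\int_0^T\!\!\int|g\ell|\to0\qquad\text{for every }g\in L^\infty(0,T;X).
\end{equation}

Next, $\int\vr_0\vV\cdot\nabla\Phi=0$, so (\ref{r2}) and (\ref{C4}) give
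\[
\int\ell=\int\big(\vr\vu\cdot\nabla\Phi+\sigma\psi\big)-E_{\rm ac}+O(\ep).
\]
Add (\ref{r3}) with $\vU=\nabla\Phi$ to (\ref{r4}) with $\varphi=\psi$. By (\ref{C2}), the time derivatives cancel the singular terms exactly, and there remains
\[
\begin{split}
\Big[\int\big(\vr\vu\cdot\nabla\Phi+\sigma\psi\big)\Big]_0^\tau=\iT\Big(&\vr\vu\otimes\vu:\nabla^2\Phi+(\gamma-1)P\Delta\Phi-\vr\theta\nabla F\cdot\nabla\Phi\\
&+\ep\vr\theta\vu\cdot\nabla\psi-\ep^\alpha\St:\nabla^2\Phi\Big).
\end{split}
\]
By (\ref{r1}), the quantities $\vr|\vu|^2$, $P$, $\vr\theta$ and $\vr\theta\vu$ are bounded in $L^\infty(0,T;L^1)$. Hence the right side is at most $c\int_0^Tm_\ep\dt+c_\delta\ep^{\alpha/2}$ in absolute value. Therefore
\begin{equation}\label{C6}
\Big[\int\ell\Big]_0^\tau=o(1).
\end{equation}

\subsection{Gronwall's argument}

Insert $e=d+\ell$ into (\ref{r5}). By (\ref{C6}), and by (\ref{C5}) with $g=\kappa$,
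\[
\int d(\tau)\le\int d(0)+c\iT d+o(1)\qquad\text{for a.a.\ }\tau\in(0,T).
\]
At $t=0$ and for small $\ep$, the functions $\vr$, $Z$ and $r_\ep$ take values in $[\ovr/2,2\sup\vr_0]$. Moreover, by (\ref{i7}) and (\ref{C4}),
\[
\vu-\vV-\nabla\Phi\to\nabla\Phi_0-\nabla f_1,\qquad\frac{Z-r_\ep}{\ep}\to\vr_0^{(1)}-\frac{f_2}{b},\qquad\theta-\TT\to0
\]
in $L^2$ at $t=0$. Thus $\limsup_{\ep\to0}\int d(0)\le c\delta^2$ by (\ref{C1}), and Gronwall's lemma gives
\[
\limsup_{\ep\to0}\ \esssup_{t\in(0,T)}\int d\le c\delta^2 .
\]

Let $K$ be compact. We have $\frac12\vr|\theta-\TT|^2\le d$ and $\frac12\vr|\vu-\vV|^2\le e=d+\ell$. Also, $\int\vr|\theta-\TT|^2$ is continuous in time by (\ref{r7}). Using (\ref{C5}) with $g=1_K$, we conclude that
\[
\limsup_{\ep\to0}\Big(\sup_{t\in[0,T]}\int\vr|\theta-\TT|^2+\int_0^T\!\!\int_K\vr|\vu-\vV|^2\Big)\le c\delta^2 .
\]
The left side does not depend on $\delta$, so it is zero.

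It remains to remove the weight $\vr$. Since $\theta-\TT$ is bounded,
\[
\|\theta-\TT\|_{L^2}^2\le\frac2{\ovr}\int\vr|\theta-\TT|^2+c\,\big|\{\vr<\ovr/2\}\big| .
\]
The last measure tends to zero uniformly in $t$ by (\ref{m6}), which was proved in Lemma \ref{L1}. This gives (\ref{m7}). Finally,
\[
\big|\sqrt\vr\,\vu-\sqrt{\vr_0}\,\vV\big|^2\le2\vr|\vu-\vV|^2+2|\vr-\vr_0|\,|\vV|^2,
\]
and (\ref{m8}) follows from (\ref{r2}) and $\vr_0\ge\ovr$. Theorem \ref{T} is proved. \qed

\begin{Remark}
The viscous stress entered only through the sign of the dissipation and the convergence $\ep^\alpha\St\to0$ in $L^2((0,T)\times\R^3)$. The proof is therefore unchanged if $\ep^\alpha$ is replaced by any $\nu_\ep\ge0$ with $\nu_\ep\to0$. No relation between the Reynolds and Mach numbers is needed.
\end{Remark}

\end{document}
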